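# Finding irrelevant vertices on surfaces by breadth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovach, Kolliopoulos, Stamoulis, and Thilikos proved that every problem with the *insulation property* admits a linear-time reduction to bounded treewidth on graphs of bounded genus. Their algorithm detects flows between nested cycles by applying Courcelle's theorem to slices of the input. We give a short proof that computes no flows. The vertices to be deleted are read off from three rounds of breadth-first search in the radial graph. The resulting running time does not depend on the insulation constant, and the treewidth bound is slightly better.

## 1 Introduction

The *irrelevant vertex technique* of Robertson and Seymour [16] simplifies an instance of large treewidth by deleting a vertex that does not affect the answer. On a surface, the usual certificate for such a vertex is a *railed nest*: many disjoint cycles that separate the vertex from the terminals, crossed by many disjoint paths. A problem for which this certificate always suffices is said to have the *insulation property*. Examples include Disjoint Paths, Rooted Minor Containment, and vertex deletion to minor-closed classes [11].

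**The linear-time issue.** Searching for a new nest after each deletion takes quadratic time in total. Golovach, Kolliopoulos, Stamoulis, and Thilikos [11] showed how to make all the deletions in linear time. The cycles of their nests come from a breadth-first search, and the difficulty lies in the paths, since many flow questions have to be answered at once. They answer them with Courcelle's theorem. This requires a treewidth bound for certain non-planar extensions of the slices, which they derive using branch-width and the four color theorem. Further arguments confine the flows to the slices, analyze the remaining graph, and transfer the result from the sphere to other surfaces.

**Our result.** We reprove the main theorem of [11] without these steps (Theorem 2.3). Apart from elementary surface topology, the proof uses only two standard facts about grids (Proposition 2.1), which [11] also needs. The algorithm runs in linear time with an absolute constant. This settles the question in [11] of improving the dependence on the insulation constant.

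**Our technique.** We replace flow by *diameter*. Consider a connected region of vertices that are far from the terminals. If its boundary contains two distant vertices, then the distance spheres around one of them provide the paths of a railed nest. If its boundary has small diameter, then it can go into a bag of small diameter, and on a surface such bags force small treewidth. One more breadth-first search tells the two cases apart, for all regions at once.

**Related work.** Linear-time treewidth reduction goes back to Reed, Robertson, Schrijver, and Seymour [15]. For Disjoint Paths, where nested cycles suffice and no crossing paths are needed, efficient versions were given by Cho, E. Oh, and S. Oh [2] in the plane and by Cho, E. Oh, and Wiederrecht [3] on surfaces.

From [11] we keep the cutting of the surface along shortest radial paths, the nested cycles given by distance levels, and the idea of deleting only vertices that lie well below their certificate. The diameter argument draws on metric graph theory:

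- Our regions are those of a layering partition [1], whose cluster diameters approximate tree-length [7].
- Lemma 6.2 is a variant of the bounds on treewidth in terms of tree-length of Dieng and Gavoille [6] and of Coudert, Ducoffe, and Nisse [4].
- Searching again inside a band of an earlier search is the method of Klein, Plotkin, and Rao [13]. Lemma 6.1 is close in spirit to the study of planar annuli by Fujiwara and Papasoglu [9].

Lemmas 3.1 and 5.1 are standard (see [8] and, for example, [12]). We include their proofs.

## 2 Formal statement of the result

### 2.1 Basic concepts

Graphs are finite and loopless, and may have parallel edges. *Disjoint* means vertex-disjoint. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$. A *$b$-rooted graph* $\mathbf G$ is a graph $G$ with $b$ labeled vertices, its *roots*. A *problem* $\Pi$ is a set of rooted graphs. Two rooted graphs are *$\Pi$-equivalent* if both or neither belong to $\Pi$.

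**Treewidth and grids.** We use the usual definitions of tree decompositions and of the treewidth $\mathsf{tw}$. We need the following results of Demaine, Fomin, Hajiaghayi, and Thilikos [5] and of Geelen, Richter, and Salazar [10, Lemma 4], respectively.

**Proposition 2.1.** *There is a constant $\alpha$ such that the following hold for all $g\ge0$ and $w\ge2$.*

1. *Every graph of Euler genus at most $g$ and treewidth more than $\alpha w(g+1)$ has the $w\times w$ grid as a minor.*
2. *If a square grid of side at least $\alpha w\sqrt{g+1}$ is embedded in a surface of Euler genus at most $g$, then some $w\times w$ subgrid is drawn in a closed disk bounded by the boundary cycle of that subgrid.*

**Railed nests.** The next notions are those of [11].

**Definition 2.2.** Let $\mathbf G$ be embedded in a surface and let $c\ge1$. A *$c$-railed nest* consists of disjoint cycles $C_1,\dots,C_c$ and disjoint paths $Q_1,\dots,Q_c$, the *rails*, such that

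- each $C_i$ bounds an open disk $\Delta_i$ that contains $C_1,\dots,C_{i-1}$,
- each $C_i\cap Q_j$ is a path, possibly a single vertex, and
- $\Delta_c$ contains no root, and $\Delta_1$, the *interior* of the nest, contains a vertex.

A problem $\Pi$ has the *insulation property* with constant $c_\Pi$ if $\mathbf G$ and $\mathbf G-v$ are $\Pi$-equivalent whenever, in some embedding of $\mathbf G$, the vertex $v$ lies in the interior of a $c_\Pi$-railed nest. Note that for $c\ge c_\Pi$, a $c$-railed nest contains a $c_\Pi$-railed nest with the same interior.

### 2.2 The theorem

**Theorem 2.3.** *There is an algorithm that, given $c\ge1$ and a $b$-rooted graph $\mathbf G$ with $n$ vertices and $m$ edges, embedded in a surface of Euler genus at most $g$, outputs in time $O(n+m)$ a set $I$ of non-root vertices such that*

- *$\mathsf{tw}(G-I)=O\big(c\,(g+1)^{3/2}(g+b+1)\big)$, and*
- *$\mathbf G$ and $\mathbf G-I$ are $\Pi$-equivalent for every problem $\Pi$ that has the insulation property with constant at most $c$.*

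*All hidden constants are absolute.*

Since $g+b+1\le(g+1)(b+1)$, this implies the bound $O(c\,(g+1)^{5/2}(b+1)^{3/2})$ of [11]. For simple graphs the time is $O(n)$: if $g\ge n$ we may output $I=\emptyset$, and otherwise $m=O(n)$ by Euler's formula. As in [11], the algorithm starts from an embedding. If none is supplied, Mohar's algorithm [14] finds one in linear time for fixed $g$.

### 2.3 Outline of the proof

The first search finds a graph $K$ that contains the roots and cuts the surface into a disk. The second assigns to each vertex its distance from $K$ (Section 3). The components of the part beyond a given distance are called *summits*, and the third search classifies them as *wide* or *narrow* (Section 4). Wide summits lie in railed nests, so their deep vertices can be deleted (Section 5). Narrow summits have boundaries of small diameter, which bounds the treewidth of what remains (Section 6).

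## 3 Radial levels and separating cycles

We assume that $c\ge2$ and $n\ge2$. We also assume that $G$ is connected and cellularly embedded in a surface $\Sigma$ of Euler genus at most $g$. To arrange this, take the cellular embeddings that the input induces on the components, and join the components by bridges. This does not increase the total Euler genus. Our nests will use only edges that lie on cycles, so they will avoid the new edges.

The *radial graph* $R$ has a *node* for every vertex and every face of $G$, and an edge for every corner of a face. It is connected, bipartite, and cellularly embedded in $\Sigma$, and its drawing meets $G$ only in vertices. From now on, "vertex" and "face" refer to $G$, while $\mathsf{dist}$, diameter, $N(\cdot)$, and connectivity of node sets refer to $R$.

### 3.1 Cutting the surface open

Fix a vertex $r$ and set $k:=2g+b+1$.

**Lemma 3.1.** *In linear time one can find a connected subgraph $K$ of $R$ such that $K$ contains $r$ and all roots, $\Sigma\setminus K$ is an open disk, and the nodes of $K$ are covered by at most $k$ shortest paths of $R$ that start at $r$.*

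*Proof.* Let $T$ be a breadth-first search tree of $R$ from $r$. Take a spanning tree of the dual of $R$ that crosses no edge of $T$, and let $L$ be the set of edges of $R$ that are neither in $T$ nor crossed by it. Euler's formula gives $|L|\le g$. The set $\Sigma\setminus(T\cup L)$ consists of the regions of $R$ glued along a tree, so it is an open disk.

Repeatedly delete from $T\cup L$ a node of degree one that is neither $r$ nor a root. The complement remains an open disk. The final graph $K$ consists of $L$ and the paths of $T$ from $r$ to itself, to the roots, and to the ends of the edges in $L$. ∎

The *level* $d(x)$ of a node $x$ is its distance from $V(K)\cap V(G)$. Vertices have even levels, faces have odd levels, and the nodes of $K$ have level at most $1$. For each node $x$, fix a shortest path $P_x$ from $x$ to level $0$, called its *descent*.

Collapsing $K$ to a point $\infty$ turns $\Sigma$ into a sphere $\Sigma/K$, in which $G\cup R$ is still drawn without crossings, possibly with loops. *Separation* by a cycle refers to this sphere. The *inside* of a cycle that avoids $K$ is the side not containing $\infty$. It is an open disk of $\Sigma$ that contains no root.

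### 3.2 Cycles around connected sets

An edge set is *even* if all degrees in it are even. Such a set splits into edge-disjoint cycles, so the Jordan curve theorem gives the following.

**Observation 3.2.** *Let $Z$ be an even edge set drawn in the sphere. If a curve in general position, with both ends off $Z$, crosses $Z$ an odd number of times, then some cycle in $Z$ separates its ends.*

**Lemma 3.3.** *Let $S$ be a nonempty connected set of nodes such that $N(S)\subseteq V(G)$ and $S\cup N(S)$ avoids $K$. Then every node $x\notin S\cup N(S)$ is separated from $S$ by a cycle of $G$ whose vertices all lie in $N(S)$.*

*Proof.* Let $Z$ be the set of edges of $G$ that have a face of $S$ on exactly one side. Walking around a vertex, we enter and leave $S$ equally often, so $Z$ is even. As $N(S)$ contains no face, all faces at a vertex of $S$ belong to $S$. No face at a vertex outside $S\cup N(S)$ belongs to $S$. Hence the ends of the edges in $Z$ lie in $N(S)$.

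For the same two reasons, a curve in general position from a node of $S$ to $x$ starts in a face of $S$ and finishes in a face not in $S$. It therefore crosses $Z$ an odd number of times. Observation 3.2 gives a cycle in $Z$ that separates its ends. Being connected, all of $S$ lies on one side of this cycle. ∎

## 4 Finding the irrelevant vertices

Set $h:=6c$ and let $i\in\{h,2h,3h,\dots\}$. An *$i$-summit* is the node set $S$ of a component of the subgraph of $R$ induced by the levels greater than $i$. Its *rim* is $N(S)$, which consists of vertices of level $i$. The descent of a node $x\in S$ reaches the rim after $d(x)-i$ steps. Any two summits are disjoint or nested.

The *band* $R_i$ is the subgraph of $R$ induced by the levels from $i-h/2$ to $i+h/2$. It avoids $K$.

> **Algorithm trim$(\mathbf G,c)$**
>
> 1. Compute $K$ and the levels.
> 2. In each component of each band $R_i$, run a breadth-first search from an arbitrary node. Let $\phi_i(x)$ be the distance in $R_i$ from that node to $x$.
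> 3. Call an $i$-summit *narrow* if its rim lies in one component of $R_i$ and the values of $\phi_i$ on the rim differ by at most $h$. Otherwise call it *wide*.
> 4. Output the set $I$ of all vertices $v$ such that, for some $i$, the vertex $v$ lies in a wide $i$-summit and $d(v)>i+h$.

**Lemma 4.1.** *The algorithm runs in time $O(n+m)$.*

*Proof.* The graph $R$ has $2m$ edges, and each node lies in at most two bands. This accounts for Steps 1 and 2.

We compute the summits in decreasing order of $i$. Take the subgraph induced by levels $i+1,\dots,i+h+1$, and identify those nodes of level $i+h+1$ that lie in the same $(i+h)$-summit. The components of this graph correspond to the $i$-summits. In linear total time, we obtain the inclusion forest of the summits and the smallest summit containing each node.

Step 3 is then a scan of the edges between levels $i$ and $i+1$. In Step 4 we output the vertices whose smallest summit has a wide proper ancestor in the forest. ∎

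## 5 Deducing irrelevance from wide summits

### 5.1 Straightening the rails

**Lemma 5.1.** *Let $H$ be a graph drawn in the plane and let $v$ be a point not on $H$. Suppose that $H$ contains $c\ge2$ disjoint cycles enclosing $v$, and $c$ disjoint paths from the innermost to the outermost of them. Then these cycles and paths can be chosen so that each path meets each cycle in a path.*

*Proof.* Choose the cycles $C_1,\dots,C_c$, listed from the inside out, and the paths, called rails, so that their union has as few edges as possible. By truncating, we may assume that each rail meets $C_1\cup C_c$ only in its ends. A *link* is a nontrivial subpath of a rail whose ends lie on the cycles and which has no edge or inner vertex on them.

Suppose that a link has both ends on the same $C_i$. Then $1<i<c$. The link together with one of the two arcs of $C_i$ forms a cycle that encloses $v$ and can replace $C_i$. The other arc has an edge on no rail, since otherwise the rail containing the link would contain a cycle. The replacement thus reduces the union, a contradiction. Hence every link joins two consecutive cycles.

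Follow the rails from $C_1$. If all links lead outwards, we are done. Otherwise some rail $Q$ contains a *turn at $i$* for some $i$. This is a subpath $U$ consisting of a link from $C_i$ to $C_{i+1}$, a possibly trivial subpath of $C_{i+1}$, and a link back to $C_i$. Choose a turn with $i$ minimum, and note that $1<i<c$. Together with an arc $A$ of $C_i$, the path $U$ bounds an open disk $F$ that lies between $C_i$ and $C_{i+1}$.

Suppose that another rail meets $A$. Then one of its maximal subpaths on $C_i$ lies in the interior of $A$, and is preceded and followed by a link. Neither link leads to $C_{i+1}$, since it would enter $F$ and would have to meet $U$ to get out. So both lead to $C_{i-1}$, and we have a turn at $i-1$, a contradiction.

Thus no other rail meets $A$. Replace $U$ by $A$ in $Q$, and shorten the resulting walk to a path. This removes the two links of $U$ from the union, again a contradiction. ∎

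### 5.2 Nests around wide summits

**Lemma 5.2.** *Every vertex $v$ of a wide $i$-summit $S$ lies in the interior of a $c$-railed nest whose vertices all have level less than $i+h$ and whose edges all lie on cycles of $G$.*

*Proof.* There are $x,y\in N(S)$ with $\mathsf{dist}(x,y)>h$. Indeed, a path of length at most $h$ between two rim vertices stays in $R_i$, so if no such pair existed, $S$ would be narrow. Let $P'_x$ and $P'_y$ be the initial segments of length $2c-2$ of the descents of $x$ and $y$.

*The cycles.* For each of the $c$ values $j=i,i-2,\dots,i-2c+2$, consider the component containing $S$ of the subgraph of $R$ induced by the levels greater than $j$. Lemma 3.3, applied to this component and to $r$, gives a cycle $C_j$ of $G$ that has all its vertices at level $j$ and has $S$ inside. These cycles are disjoint, and hence nested. The vertex $x$ has a neighbor in $S$ and its descent ends in $K$, so $P_x$ meets $C_j$, necessarily at level $j$. The same holds for $y$. Thus every $C_j$ meets both $P'_x$ and $P'_y$.

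*The rails.* For each of the $c$ values $t=2c,2c+2,\dots,4c-2$, let $B_t$ be the set of nodes at distance less than $t$ from $x$. It is connected and contains $P'_x$. As $t$ is even, $N(B_t)$ consists of vertices, namely those at distance exactly $t$ from $x$. All levels in $B_t\cup N(B_t)$ lie strictly between $i-4c$ and $i+4c$, so this set avoids $K$. It also avoids $P'_y$, whose nodes are at distance more than $h-(2c-2)>t$ from $x$.

By Lemma 3.3, some cycle $D_t$ of $G$ with vertices in $N(B_t)$ separates $P'_x$ from $P'_y$. Consequently $D_t$ meets every $C_j$. The cycles $D_t$ are disjoint, so they contain $c$ disjoint paths from the innermost to the outermost $C_j$.

Apply Lemma 5.1 in the plane $\Sigma\setminus K$, to the point $v$ and to the union of these cycles and paths. The result is the required nest. ∎

**Lemma 5.3.** *If $\Pi$ has the insulation property with constant at most $c$, then $\mathbf G$ and $\mathbf G-I$ are $\Pi$-equivalent.*

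*Proof.* Delete the vertices of $I$ one at a time, in order of nonincreasing level. Consider the deletion of $v$, which lies in a wide $i$-summit and has $d(v)>i+h$. All vertices deleted so far have level at least $d(v)$, so the nest of Lemma 5.2 is still intact. Hence deleting $v$ gives a $\Pi$-equivalent rooted graph. ∎

## 6 Bounding the treewidth

### 6.1 Narrow summits have small rims

**Lemma 6.1.** *If $S$ is a narrow $i$-summit, then all of $N(S)$ is within distance $2h+4$ of a single vertex.*

*Proof.* Let $\delta$ denote distance in $R_i$. Let $s$ be the node from which the component containing $N(S)$ was searched, so that $\phi_i=\delta(s,\cdot)$ on this component.

*Claim. There is $x\in N(S)$ such that every path in $R_i$ from $s$ to $N(S)$ contains a node $w$ with $\delta(w,x)\le h/2+2$.*

*Proof of the claim.* If $\delta(s,x)\le h/2$ for some $x\in N(S)$, take $w=s$. So assume otherwise. Then $s\notin S\cup N(S)$, since the descent of $s$ would otherwise reach the rim within $h/2$ steps. Likewise, $s$ lies on the descent of no rim vertex. By Lemma 3.3, some cycle $C$ of $G$ with vertices in $N(S)$ separates $s$ from $S$.

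For each edge $e=xy$ of $C$, let $Z_e$ be the symmetric difference of $\{e\}$, $E(P_x)$, and $E(P_y)$. In $\Sigma/K$ both descents end at $\infty$, so $Z_e$ is even there. It avoids both $s$ and $S$. Each descent is used for two edges of $C$, so the symmetric difference of all the sets $Z_e$ is $E(C)$.

A curve in general position from $s$ to a node of $S$ crosses $C$ an odd number of times. It therefore crosses some $Z_e$, say with $e=xy$, an odd number of times. By Observation 3.2, a cycle in $Z_e$ separates $s$ from $S$.

A path in $R_i$ from $s$ to $N(S)$ can be extended by one edge into $S$, so it meets this cycle. Since $R$ does not cross $e$, it does so at a node $w$ of $P_x\cup P_y$. As $w$ lies in the band, it is at most $h/2$ steps down one of the two descents. Finally, $\delta(x,y)\le2$ via a face incident with $e$. ◇

Now let $z\in N(S)$, and take such a node $w$ on a shortest path from $s$ to $z$ in $R_i$. Since $S$ is narrow,

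$$\delta(w,z)=\phi_i(z)-\phi_i(w)\le\phi_i(z)-\phi_i(x)+\delta(w,x)\le h+(h/2+2).$$

Hence $\mathsf{dist}(x,z)\le\delta(x,w)+\delta(w,z)\le2h+4$. ∎

### 6.2 From small diameter to small treewidth

**Lemma 6.2.** *Let $\rho\ge2$ be an integer. Suppose that a subgraph $H$ of $G$ has a tree decomposition in which every bag is a union of at most $k$ sets of diameter at most $\rho$ in $R$. Then $\mathsf{tw}(H)=O(k\rho\,(g+1)^{3/2})$.*

*Proof.* Set $w:=k(\rho+1)+1+2\rho$. If the treewidth exceeds a suitable constant times $w(g+1)^{3/2}$, then Proposition 2.1(1) gives a grid minor of $H$ of side at least $\alpha w\sqrt{g+1}$. Contract, in the surface, a spanning tree of each branch set. By Proposition 2.1(2), we obtain a $w\times w$ grid $\Gamma$ drawn in a disk bounded by its boundary cycle. Let $\Gamma_0$ be obtained from $\Gamma$ by removing $\rho$ rows or columns on each of its four sides.

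Suppose that the branch sets of $p,q\in V(\Gamma_0)$ contain vertices at distance at most $\rho$ in $R$. A shortest path between these vertices becomes a curve from $p$ to $q$ that meets $\Gamma$ in at most $\rho/2+1$ points. If $p$ and $q$ were more than $\rho$ rows or columns apart, the curve would have to meet each of the $\rho$ disjoint concentric squares of $\Gamma$ around $p$, in addition to $p$ and $q$. This is impossible. So a set of diameter at most $\rho$ meets branch sets from at most $\rho+1$ rows and at most $\rho+1$ columns of $\Gamma_0$.

A *cross* is the union of the branch sets of one row and one column of $\Gamma_0$. As $\Gamma_0$ has side $k(\rho+1)+1$, every bag misses some cross. But the crosses are connected in $H$ and pairwise intersect. By the Helly property of subtrees, some bag meets all of them, a contradiction. ∎

**Lemma 6.3.** *The graph $G-I$ has a tree decomposition in which every bag is a union of at most $k$ sets of diameter at most $21h$.*

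*Proof.* Regard $S_0:=V(R)$ as a $0$-summit. Under inclusion, $S_0$ and the narrow summits form a tree $\mathcal T$ rooted at $S_0$. To an $i$-summit $S$ in $\mathcal T$ assign the bag

$$\beta(S):=\{v\in S\cap V(G-I): d(v)\le i+2h+2\}.$$

We check that this is a tree decomposition of $G-I$. Let $u$ be a vertex of $G-I$, and let the $i$-summit $S$ be the smallest member of $\mathcal T$ containing $u$. Then $d(u)\le i+2h$. Otherwise $u$ would lie in an $(i+h)$-summit, which is wide by the choice of $S$, and $u$ would belong to $I$. Thus $u\in\beta(S)$, and the bags containing $u$ form an initial segment of the path from $S$ to $S_0$.

If $uv$ is an edge of $G-I$ with $d(u)\le d(v)$, then $u$ and $v$ share a face. Hence $v\in S$ and $d(v)\le d(u)+2$, so $v\in\beta(S)$ as well.

For $S\ne S_0$, every vertex of $\beta(S)$ is within distance $2h+2$ of the rim of $S$. By Lemma 6.1 and since $h\ge12$, the diameter of $\beta(S)$ is at most $8h+12\le9h$.

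It remains to split the root bag. Replace it by the path of bags

$$\beta_j:=\{v\in\beta(S_0): j\le\mathsf{dist}(r,v)\le j+9h\},\qquad j=0,1,\dots,|V(R)|.$$

Each vertex of $\beta(S_0)$ lies in consecutive bags of this path, and each subset of $\beta(S_0)$ of diameter at most $9h$ lies in one of them. This applies to the ends of any edge within $\beta(S_0)$. It also applies to $\beta(S)\cap\beta(S_0)$ for each child $S$ of $S_0$, and we attach $S$ to a bag $\beta_j$ containing this set. The result is again a tree decomposition.

Every vertex of $\beta_j$ has level at most $3h$. It is therefore within distance $3h$ of a node of $K$ whose distance from $r$ lies between $j-3h$ and $j+12h$. By Lemma 3.1, these nodes are covered by at most $k$ paths of length at most $15h$. So $\beta_j$ is a union of at most $k$ sets of diameter at most $21h$. ∎

### 6.3 Wrap-up

*Proof of Theorem 2.3.* Run **trim**$(\mathbf G,c)$. Its output $I$ contains no root, because roots have level $0$. Lemma 4.1 gives the running time, and Lemma 5.3 gives the equivalence. Lemmas 6.2 and 6.3, with $k=2g+b+1$ and $\rho=21h=126c$, give $\mathsf{tw}(G-I)=O(c\,(g+1)^{3/2}(g+b+1))$. ∎

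## 7 An open problem

Deleting irrelevant vertices one at a time reaches treewidth $O(c\,(g+1)\sqrt{b+1})$, in quadratic time [11]. Our bound is linear in $b$, because $K$ uses one shortest path per root. Can the square-root dependence on $b$ be attained in time $O(n+m)$ with an absolute constant?
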